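\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}

\newcommand{\B}{\mathbb B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\nd}{\operatorname{nd}}

\title[Relative anti-canonical divisors and Seshadri constants]
{On base loci and Seshadri constants\\ of relative anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06, Secondary 14C20, 32J25}
\keywords{Relative anti-canonical divisors, Asymptotic base loci, Lelong numbers, Seshadri constants, Numerical dimension}

\begin{document}

\begin{abstract}
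Ejiri, Iwai, and Matsumura proved that the asymptotic base loci of the relative anti-canonical divisor $-K_{X/Y}$ of an algebraic fiber space are either empty or dominant over $Y$, and that the same holds for the sets where its semipositive metrics have positive Lelong number. We give a short proof that treats the restricted base locus, the stable base locus, and Lelong numbers at once. Its main tools are semipositivity over a curve and adjunction. Flatness of the morphism, flat vector bundles, and local triviality are not used. The method also recovers the statement on augmented base loci and the equality of numerical dimensions due to Campana, Cao, and Matsumura.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Relative anti-canonical divisors}

Let $\phi:X\to Y$ be an algebraic fiber space, by which we mean a surjective morphism with connected fibers between normal complex projective varieties. The divisor $K_{X/Y}=K_X-\phi^*K_Y$ tends to be positive, so positivity of $-K_{X/Y}$ is a strong constraint on $\phi$. For instance, if $X$ and $Y$ are smooth and $-K_{X/Y}$ is nef, then $\phi$ is locally trivial by the work of Cao and Cao--H\"oring (\cite{Cao19,CH19}). Ejiri--Iwai--Matsumura (\cite{EIM}) discovered that neither nefness nor semi-ampleness of $-K_{X/Y}$ can fail along special fibers alone. The purpose of this paper is to deduce their theorem from the vanishing of a Seshadri constant.

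We call a subset $Z\subseteq X$ \textit{dominant} over $Y$ if $\phi(Z)=Y$. A pair $(X,\Delta)$ is \textit{generically klt} (resp.\ \textit{generically lc}) if it is klt (resp.\ lc) over a non-empty Zariski-open subset of $Y$.

\subsection{On restricted base loci, stable base loci, and Lelong numbers}

The main theorem is the following. For $\Delta=0$ it is \cite[Theorem~1.4]{EIM}, and for klt pairs it is \cite[Remark~4.9~(2)]{EIM}.

\begin{thm}\label{thm:main}
Let $\phi:X\to Y$ be an algebraic fiber space between projective manifolds, let $(X,\Delta)$ be a generically klt pair, and put $L:=-(K_{X/Y}+\Delta)$. Let $Z$ be one of the following sets:
\begin{itemize}
\item the restricted base locus $\B_-(L)$;
\item the stable base locus $\B(L)$;
\item the set $P(h)$ where $h$ has positive Lelong number, for a singular hermitian metric $h$ on $L$ with semipositive curvature.
\end{itemize}
If $Z$ is not dominant over $Y$, then $Z$ is empty.
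\end{thm}

The proof in \cite{EIM}, which is the only earlier one known to us, extends the structure theory of \cite{Cao19,CH19,CCM} to this setting. It shows in turn that $\phi$ is flat with reduced fibers, that suitable direct images are numerically flat, and that $\phi$ is locally trivial. The last two cases require, in addition, hermitian flatness of these direct images and relative Bergman kernels. The recent algebraic treatment of the nef case in \cite{Zha26} also rests on numerically flat direct images. We replace all of these steps with one statement about curves.

\begin{thm}\label{thm:curves}
Let $\phi$, $\Delta$, and $L$ be as in Theorem~\ref{thm:main}. Suppose that $\dim Y>0$ and that $\B_-(L)$ is not dominant over $Y$. Then for any $x\in X$, $y\in Y$, and $\varepsilon>0$, there is a curve $\Gamma\subseteq X$ that passes through $x$, meets $\phi^{-1}(y)$, and satisfies
\[
L\cdot\Gamma<\varepsilon\mult_x\Gamma .
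\]
\end{thm}

Theorem~\ref{thm:main} follows quickly. If $Z\neq\emptyset$, then for a suitable point $x$ the ratio $L\cdot\Gamma/\mult_x\Gamma$ has a positive lower bound on the curves through $x$ that are not contained in $Z$. This holds for any divisor (Lemma~\ref{lem:lower}), and it contradicts Theorem~\ref{thm:curves} for $y\notin\phi(Z)$.

When $Y$ is a curve, we prove Theorem~\ref{thm:curves} by subtracting fibers from an ample class until we reach a class $\xi$ on the boundary of the nef cone. Semipositivity shows that $\xi$ is not big and that $\xi-cL$ is nef for small $c>0$. Hence the Seshadri constants of $\xi$ vanish, and the curves that nearly compute them are horizontal because $\xi$ is relatively ample. The general case follows by base change to a curve.

The class $\xi$, and the principle that relatively ample pseudo-effective classes are nef, are taken from Patakfalvi--Zdanowicz and their appendix with Codogni (\cite{PZ}), where $L$ is assumed to be nef and the aim is numerical flatness. The perturbation of the boundary behind this principle also appears in \cite{Cao19,CH19,EIM}. Base change with an effective boundary is used for flat families in \cite{CP21,PZ}. What we add is the use of Seshadri curves, together with the observation that repeated adjunction makes flatness unnecessary.

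\subsection{On augmented base loci and numerical dimensions}

The argument over a curve gives two further results of \cite{EIM}. The first goes back to Deng (\cite{Den21}) in the smooth case, and the second to Campana--Cao--Matsumura (\cite{CCM}).

\begin{thm}[{cf.\ \cite[Corollary~3.7 and Theorem~1.5]{EIM}}]\label{thm:further}
Let $\phi:X\to Y$ be an algebraic fiber space with $K_Y$ $\Q$-Cartier and $\dim Y>0$. Let $(X,\Delta)$ be a pair and put $L:=-(K_{X/Y}+\Delta)$.
\begin{itemize}
\item[\rm(1)] If $(X,\Delta)$ is generically lc, then $\B_+(L)$ is dominant over $Y$, and so is $\B_-(L-\phi^*H)$ for every ample $\Q$-divisor $H$ on $Y$.
\item[\rm(2)] If $(X,\Delta)$ is generically klt and $L$ is nef, then $\nd(L)=\nd(L|_F)$ for a general fiber $F$.
\end{itemize}
\end{thm}

In \cite{EIM} the base is also required to have canonical singularities. We do not reprove the comparison of base loci along a fixed fiber or the \'etale splitting theorem (\cite[Theorems~1.2 and~1.7]{EIM}), and we use no result of that paper.

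Section~\ref{sec:prelim} states the standard tools. Section~\ref{sec:curve} treats one-dimensional bases, and Section~\ref{sec:main} proves Theorems~\ref{thm:curves} and~\ref{thm:main}. Theorem~\ref{thm:further} is proved in Section~\ref{sec:further}, and Section~\ref{sec:ex} contains two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Varieties, including curves and manifolds, are irreducible, reduced, and defined over $\mathbb C$. A \textit{pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. For a $\Q$-Cartier divisor $D$ and any fixed ample divisor $A$, we have (\cite[\S1]{ELMNP})
\[
\B_-(D)=\bigcup_{\delta\in\Q_{>0}}\B(D+\delta A),\qquad
\B_+(D)=\B(D-\delta A)\quad(0<\delta\ll1).
\]
Here $\B(D)$ is the base locus of $|mD|$ for sufficiently divisible $m$. If $D$ is nef, then $\nd(D)$ is the largest $k$ with $D^k\cdot A^{\dim X-k}>0$.

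A metric on a $\Q$-divisor means a metric on a Cartier multiple of it. If $h=e^{-2\varphi}$ locally, its Lelong number at $x$ is $\nu(h,x)=\liminf_{z\to x}\varphi(z)/\log|z-x|$.

The multiplicity $\mult_x\Gamma$ of a curve $\Gamma$ is the degree of the divisor that the maximal ideal $\mathfrak m_x$ defines on the normalization of $\Gamma$. In particular, an effective divisor $D$ on a projective manifold satisfies
\begin{equation}\label{eq:bezout}
D\cdot\Gamma\ge\mult_xD\cdot\mult_x\Gamma
\qquad\text{if }\Gamma\not\subseteq\operatorname{Supp}D.
\end{equation}

\subsection{Semipositivity and adjunction}

Positivity of direct images enters only through the following form of the semipositivity theorem over a curve.

\begin{thm}[{\cite[Theorem~1.11]{Fuj18}}]\label{thm:sp}
Let $f:W\to C$ be an algebraic fiber space over a curve and let $(W,B)$ be a generically lc pair. If $k(K_W+B)$ is Cartier and $f$-generated for an integer $k>0$, then $f_*\OO_W(k(K_{W/C}+B))$ is nef. In particular, if $K_{W/C}+B$ is $f$-ample, then it is nef.
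\end{thm}

The last assertion holds because $\OO_W(k(K_{W/C}+B))$ is a quotient of the pullback of its direct image for sufficiently divisible $k$.

We also use the effectivity of Shokurov's different, which needs no assumption on the singularities of the pair.

\begin{thm}[{\cite[\S4.1]{Kol13}}]\label{thm:adj}
Let $(W,S+B)$ be a pair, where $S$ is a prime divisor that is not a component of $B\ge0$, and let $S'$ be the normalization of $S$. Then there is an effective $\Q$-divisor $B'$ on $S'$ such that
\[
K_{S'}+B'\sim_{\Q}(K_W+S+B)|_{S'},
\]
and $B'=B|_S$ on the locus where $W$ and $S$ are smooth.
\end{thm}

\subsection{Base loci and degrees of curves}

The next lemma does not involve a fiber space. Its ingredients are well known (cf.\ \cite{Dem12,ELMNP}).

\begin{lem}\label{lem:lower}
Let $L$ be a $\Q$-divisor on a projective manifold $X$. Let $Z$ be $\B(L)$, $\B_-(L)$, or $P(h)$ for a singular hermitian metric $h$ on $L$ with semipositive curvature. Then $\B_-(L)\subseteq Z$. If $Z\ne\emptyset$, then there are $x\in X$ and $c>0$ such that
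\[
L\cdot\Gamma\ge c\mult_x\Gamma\qquad\text{for every curve }\Gamma\not\subseteq Z.
\]
\end{lem}

\begin{proof}
We may assume that $L$ is Cartier and that $h$ is a metric on $\OO_X(L)$. The inclusion $\B_-(L)\subseteq Z$ is clear in the first two cases.

\smallskip\noindent\textit{The case $Z=\B(L)$.}
Take $x\in Z$ and $m>0$ with $Z=\operatorname{Bs}|mL|$. If $\Gamma\not\subseteq Z$, some $D\in|mL|$ does not contain $\Gamma$. As $x\in D$, the inequality \eqref{eq:bezout} gives the claim with $c=1/m$.

\smallskip\noindent\textit{The case $Z=\B_-(L)$.}
Since $Z\ne\emptyset$, the divisor $L$ is not nef. Take a curve $\Gamma_0$ with $L\cdot\Gamma_0<0$ and a point $x\in\Gamma_0$. Let $A$ be an ample divisor such that $T_X(A)$ is globally generated, so that $\Omega_X$ is a subbundle of a direct sum of copies of $\OO_X(A)$. Put $c:=-(L\cdot\Gamma_0)/(A\cdot\Gamma_0)$.

Given $\Gamma\not\subseteq Z$ and $\delta\in\Q_{>0}$, choose $m>0$ and $D\in|m(L+\delta A)|$ not containing $\Gamma$. Let $k$ be the least multiplicity of $D$ at a point of $\Gamma_0$. The Taylor terms of order $k$ of the equation of $D$ form a non-zero section of $(\operatorname{Sym}^k\Omega_X\otimes\OO_X(D))|_{\Gamma_0}$. Hence $(kA+D)\cdot\Gamma_0\ge0$, which gives $\mult_xD\ge k\ge m(c-\delta)$. By \eqref{eq:bezout},
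\[
(L+\delta A)\cdot\Gamma\ge(c-\delta)\mult_x\Gamma,
\]
and we let $\delta\to0$.

\smallskip\noindent\textit{The case $Z=P(h)$.}
Put $n:=\dim X$, and take a very ample divisor $H$ such that $A:=K_X+(n+1)H$ is ample. Let $\mathcal I(h^m)$ be the multiplier ideal of $h^m$. Nadel's vanishing theorem and Castelnuovo--Mumford regularity show that $\OO_X(mL+A)\otimes\mathcal I(h^m)$ is globally generated for all $m\ge1$. By Skoda's lemma (\cite[Lemma~5.6]{Dem12}), the ideal $\mathcal I(h^m)$ is trivial at every point outside $P(h)$, and its germs at any point $x$ vanish to order at least $m\nu(h,x)-n$.

The first property gives $\B_-(L)\subseteq P(h)$. Now take $x\in P(h)$ and put $c:=\nu(h,x)$. If $\Gamma\not\subseteq P(h)$, the two properties give $D\in|mL+A|$ not containing $\Gamma$ with $\mult_xD\ge mc-n$. Apply \eqref{eq:bezout}, divide by $m$, and let $m\to\infty$.
\end{proof}

\section{Algebraic fiber spaces over curves}\label{sec:curve}

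This section proves Theorem~\ref{thm:curves} over a one-dimensional base. We allow the total space to be singular, since it will arise from a base change.

\begin{notation}\label{not:curve}
Let $f:W\to C$ be an algebraic fiber space over a curve, with fiber class $F$. Let $(W,\Delta)$ be a generically klt pair, put $L:=-(K_{W/C}+\Delta)$, and assume that $\B_-(L)$ is not dominant over $C$. Fix a very ample divisor $A$ on $W$ and set
\[
\tau:=\max\{t\in\mathbb R\mid A-tF\text{ is nef}\},\qquad \xi:=A-\tau F.
\]
The maximum exists because the nef cone is closed and $F$ is positive on a curve dominating $C$. The real class $\xi$ is nef and $f$-ample.
\end{notation}

\begin{prop}\label{prop:curve}
In the setting of Notation~\ref{not:curve}, the following hold.
\begin{itemize}
\item[\rm(1)] The class $\xi+tL$ is not big for any $t\ge0$.
\item[\rm(2)] For any $w\in W$ and $\varepsilon>0$, there is a curve $\Gamma\ni w$ with $f(\Gamma)=C$ and $L\cdot\Gamma<\varepsilon\mult_w\Gamma$.
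\end{itemize}
\end{prop}

Both parts come from the following lemma (cf.\ \cite[Appendix~A]{PZ}).

\begin{lem}\label{lem:nef}
In the setting of Notation~\ref{not:curve}, let $D\in N^1(W)_{\mathbb R}$ be pseudo-effective and let $t\ge0$. If $D-tL$ is $f$-ample, then it is nef.
\end{lem}

\begin{proof}
Relative ampleness is an open condition and nefness is a closed one. We may therefore assume that $t$ is rational and that $D$ is a big $\Q$-divisor. Write $D\sim_\Q A'+E$ with $A'$ ample and $E\ge0$. Take an integer $s>t$ so large that $(W,\Delta+E/s)$ is generically klt.

The stable base locus of $(s-t)L+A'$ is a closed subset of $\B_-(L)$, so it lies in finitely many fibers. By Bertini's theorem, there is $0\le G\sim_\Q(s-t)L+A'$ such that $(W,B)$ is generically klt for $B:=\Delta+(E+G)/s$. Since
\[
s(K_{W/C}+B)\sim_\Q-sL+E+(s-t)L+A'\sim_\Q D-tL,
\]
Theorem~\ref{thm:sp} shows that $D-tL$ is nef.
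\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
(1) If $\xi+tL$ were big, then $D:=\xi+tL-\delta F$ would be pseudo-effective for some $\delta>0$. By Lemma~\ref{lem:nef}, the $f$-ample class $D-tL=A-(\tau+\delta)F$ would be nef, contrary to the definition of $\tau$.

(2) Choose $c>0$ so small that $\xi-cL$ is $f$-ample. Then $\xi-cL$ is nef by Lemma~\ref{lem:nef}. Put $\eta:=\min\{1,c\varepsilon\}$ and $n:=\dim W$. The nef class $\xi$ is not big by (1), so $\xi^n=0$. It follows that some curve $\Gamma\ni w$ satisfies
\begin{equation}\label{eq:seshadri}
\xi\cdot\Gamma<\eta\mult_w\Gamma.
\end{equation}
This is the usual upper bound for Seshadri constants (\cite[Proposition~5.1.9]{Laz}). Indeed, let $\mu$ be the blow-up of $w$, with exceptional Cartier divisor $E$. If there were no such curve, then $\mu^*\xi-\eta E$ would be nef, whereas $(\mu^*\xi-\eta E)^n=-\eta^n\mult_wW<0$.

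If $\Gamma$ were contained in a fiber, we would have $\xi\cdot\Gamma=A\cdot\Gamma\ge\mult_w\Gamma$, because $A$ is very ample. This contradicts \eqref{eq:seshadri}, so $f(\Gamma)=C$. Finally,
\[
c\,L\cdot\Gamma\le\xi\cdot\Gamma<c\,\varepsilon\mult_w\Gamma.\qedhere
\]
\end{proof}

\section{On base loci over an arbitrary base}\label{sec:main}

In this section $\phi:X\to Y$, $\Delta$, and $L$ are as in Theorem~\ref{thm:main}. By generic smoothness, applied to $X$ and to the strata of a log resolution of $(X,\Delta)$, there is a non-empty open set $V\subseteq Y$ with the following properties: $\phi$ is smooth over $V$, and for every $v\in V$ we have $X_v\not\subseteq\operatorname{Supp}\Delta$ and $(X_v,\Delta|_{X_v})$ is klt.

\subsection{Base change to a curve}

The curve in the next lemma may pass through points over which $\phi$ is not flat.

\begin{lem}\label{lem:bc}
Let $u:C\to Y$ be a non-constant morphism from a smooth projective curve with $u^{-1}(V)\ne\emptyset$. Let $W$ be the normalization of the closure of $X\times_Yu^{-1}(V)$ in $X\times C$, with projections $f:W\to C$ and $g:W\to X$. Then there is an effective $\Q$-divisor $\Delta_W$ such that $(W,\Delta_W)$ is generically klt over $C$ and
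\[
-(K_{W/C}+\Delta_W)\sim_\Q g^*L.
\]
\end{lem}

\begin{proof}\setcounter{step}{0}
\begin{step}
Identify $C$ with the graph of $u$ in $Y\times C$. We construct projective manifolds
\[
Y\times C=T_0\supset T_1\supset\dots\supset T_r=C,
\]
each a divisor in the preceding one. If $\dim T_i=2$, take $T_{i+1}:=C$. If $\dim T_i\ge3$, let $\mathcal I$ be the ideal of $C$ in $T_i$, and choose an ample divisor $H$ on $T_i$ with $\mathcal I(H)$ globally generated. Let $T_{i+1}$ be the zero scheme of a general section of $\mathcal I(H)$. It is connected by ampleness and smooth outside $C$ by Bertini's theorem. It is smooth along $C$ because the induced section of $(\mathcal I/\mathcal I^2)(H)$, a bundle of rank at least two on a curve, vanishes nowhere.
\end{step}

\begin{step}
We apply adjunction along this chain. Put $T_i^\circ:=T_i\cap(V\times C)$, which is non-empty. Then $W_i^\circ:=X\times_YT_i^\circ$ is smooth and irreducible. Let $W_i$ be the normalization of its closure in $X\times_YT_0=X\times C$, with projections $f_i:W_i\to T_i$ and $g_i:W_i\to X$. We have $f_i^{-1}(T_i^\circ)=W_i^\circ$ and $W_r=W$. We construct $\Delta_i\ge0$ on $W_i$ such that
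\begin{equation}\label{eq:ind}
K_{W_i/T_i}+\Delta_i\sim_\Q-g_i^*L
\quad\text{and}\quad
\Delta_i=g_i^*\Delta\text{ on }W_i^\circ.
\end{equation}

On $W_0=X\times C$, take $\Delta_0:=g_0^*\Delta$. Suppose that $\Delta_i$ is given. Since $f_i$ is smooth over $T_i^\circ$, we can write
\[
f_i^*T_{i+1}=S+R,
\]
where $S$ is the closure of $W_{i+1}^\circ$ in $W_i$ and $R\ge0$ is disjoint from $W_i^\circ$. The prime divisor $S$ has normalization $W_{i+1}$, and it is not a component of $R+\Delta_i$ by the choice of $V$. As $S+R$ is Cartier, $(W_i,S+R+\Delta_i)$ is a pair. Theorem~\ref{thm:adj} gives $\Delta_{i+1}\ge0$, equal to $g_{i+1}^*\Delta$ on $W_{i+1}^\circ$, with
\[
K_{W_{i+1}}+\Delta_{i+1}\sim_\Q(K_{W_i}+\Delta_i+f_i^*T_{i+1})|_{W_{i+1}}.
\]
Subtracting the pullback of $K_{T_{i+1}}\sim(K_{T_i}+T_{i+1})|_{T_{i+1}}$ yields \eqref{eq:ind} for $i+1$.

Set $\Delta_W:=\Delta_r$. Over $u^{-1}(V)$ the morphism $f$ is smooth, and the fibers of $(W,\Delta_W)$ are the klt pairs $(X_v,\Delta|_{X_v})$. Hence $(W,\Delta_W)$ is klt there, by the restriction theorem for multiplier ideals (\cite[Theorem~9.5.1]{Laz}).\qedhere
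\end{step}
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Take $y_0\in Y\setminus\phi(\B_-(L))$. Any finite subset of $X$ lies on a curve. Normalizing such a curve, we obtain $\sigma:C\to X$ such that $x\in\sigma(C)$ and the image of $u:=\phi\circ\sigma$ contains $y$, $y_0$, and two distinct points of $V$. Apply Lemma~\ref{lem:bc} to $u$.

The closure of $X\times_Yu^{-1}(V)$ contains the graph of $\sigma$, so $x=g(w)$ for some $w\in W$. Since $u$ is finite, so is $g$. Thus ample divisors pull back to ample divisors, and $\B_-(g^*L)\subseteq g^{-1}(\B_-(L))$. This set misses the fibers of $f$ over $u^{-1}(y_0)$, so Proposition~\ref{prop:curve} applies to $(W,\Delta_W)$. It gives a curve $\Gamma'\ni w$ with
\[
f(\Gamma')=C\quad\text{and}\quad g^*L\cdot\Gamma'<\varepsilon\mult_w\Gamma'.
\]

The curve $\Gamma:=g(\Gamma')$ passes through $x$, and $\phi(\Gamma)=u(C)$ contains $y$. Let $e$ be the degree of $\Gamma'\to\Gamma$. The inclusion $\mathfrak m_x\OO_W\subseteq\mathfrak m_w$ gives $\mult_w\Gamma'\le e\mult_x\Gamma$. Therefore
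\[
e\,L\cdot\Gamma=g^*L\cdot\Gamma'<e\,\varepsilon\mult_x\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Z\ne\emptyset$ and that there is a point $y\in Y\setminus\phi(Z)$. Then $\dim Y>0$. By Lemma~\ref{lem:lower}, the set $\B_-(L)\subseteq Z$ is not dominant, and there are $x\in X$ and $c>0$ with $L\cdot\Gamma\ge c\mult_x\Gamma$ for all curves $\Gamma\not\subseteq Z$. In particular this holds for all curves meeting $\phi^{-1}(y)$, which contradicts Theorem~\ref{thm:curves} with $\varepsilon=c$.
\end{proof}

\section{On augmented base loci and numerical dimensions}\label{sec:further}

This section proves Theorem~\ref{thm:further}, for which general curves suffice. Put $r:=\dim Y$. Let $C\subseteq Y$ be the intersection of $r-1$ very general members of a very ample system $|H_0|$, and let $f:W:=\phi^{-1}(C)\to C$ be the induced morphism. By Bertini's theorem and adjunction (cf.\ \cite[Lemma~5.17]{KM98}), $C$ is a smooth curve, $W$ is a normal variety, $(W,\Delta|_W)$ is generically lc (resp.\ klt) if $(X,\Delta)$ is, and
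\[
L|_W\sim_\Q-(K_{W/C}+\Delta|_W).
\]

\begin{proof}[Proof of Theorem~\ref{thm:further}~(1)]
If $H$ is small enough, then $\B_-(L-\phi^*H)\subseteq\B_+(L)$. It is therefore enough to prove the second assertion.

Suppose that $\B_-(L-\phi^*H)$ is not dominant. Its image is a countable union of proper closed subsets of $Y$, so we may assume that it does not contain $C$. Replacing $\phi$ with $f$, we may then assume that $Y$ is a curve. For every ample $\Q$-divisor $A$ on $X$, Bertini's theorem gives $0\le G\sim_\Q L-\phi^*H+A$ such that $(X,\Delta+G)$ is generically lc. By Theorem~\ref{thm:sp}, the $\phi$-ample divisor $K_{X/Y}+\Delta+G\sim_\Q A-\phi^*H$ is nef. Letting $A\to0$ shows that $-\phi^*H$ is nef, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}~(2)]
Put $n:=\dim X$, $d:=n-r$, $k:=\nd(L|_F)$, and $M:=\phi^*H_0$. Take a very ample divisor $A$ on $X$ with $A-M$ nef. Then
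\begin{equation}\label{eq:pos}
L^kM^jA^{n-k-j}\ge L^kM^rA^{d-k}>0\qquad(0\le j\le r).
\end{equation}
In particular $\nd(L)\ge k$. Set $a_j:=L^{k+1}M^jA^{n-k-j-1}$ for $0\le j\le r-1$. We must show that $a_0=0$, and we prove $a_j=0$ by descending induction on $j$.

Apply Proposition~\ref{prop:curve}~(1) to $W$ and $A|_W$. The nef classes $\xi+tL|_W$ are not big, so $(\xi+tL|_W)^{d+1}=0$ for all $t\ge0$. Hence $(L|_W)^{k+1}\xi^{d-k}=0$. Substituting $\xi=A|_W-\tau F$ and using $\nd(L|_F)=k$, we obtain $a_{r-1}=0$.

Assume that $a_j=0$ with $j\ge1$, and put $q(\alpha,\beta):=\alpha\beta L^kM^{j-1}A^{n-k-j-1}$. Then $q(L,M)=0$ and $q(L,A)=a_{j-1}\ge0$, while $q(M,M)>0$ by \eqref{eq:pos}. For $s>0$, the Hodge inequality for nef classes (\cite[\S1.6.A]{Laz}) gives
\begin{align*}
2s\,a_{j-1}\,q(M,M)&\le q(L+sA,L+sA)\,q(M,M)\\
&\le q(L+sA,M)^2=s^2q(A,M)^2.
\end{align*}
Dividing by $s$ and letting $s\to0$, we get $a_{j-1}=0$.
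\end{proof}

\section{Examples}\label{sec:ex}

Two familiar ruled surfaces show the limits of Theorem~\ref{thm:curves}.

\begin{ex}[The curves cannot be required to have degree zero]
In Mumford's example (\cite[\S1.5]{Laz}), $X=\mathbb P(\mathcal E)$ for a bundle $\mathcal E$ of rank two and degree zero on a curve $Y$ of genus at least two, and $\OO_X(1)$ has positive degree on every curve. Since $-K_{X/Y}\equiv\OO_X(2)$ is nef, Theorem~\ref{thm:curves} applies, but no curve satisfies $-K_{X/Y}\cdot\Gamma=0$.
\end{ex}

\begin{ex}[Theorem~\ref{thm:curves} fails for lc pairs]
As in \cite[Example~6.3]{EIM}, let $X=\mathbb P(\OO_Y\oplus\OO_Y(-D))$ over a curve $Y$ with $\deg D>0$, and let $\Delta$ be the negative section. The pair $(X,\Delta)$ is lc, and $L=-(K_{X/Y}+\Delta)$ is nef. The divisor $L-\delta\Delta$ is ample for small $\delta>0$. Hence, for a fixed $x\notin\Delta$, the ratio $L\cdot\Gamma/\mult_x\Gamma$ has a positive lower bound on the curves through $x$.
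\end{ex}

\end{document}
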